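\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,mathrsfs,amsthm}
\usepackage[margin=1.1in]{geometry}
\makeatletter
\def\@seccntformat#1{\csname the#1\endcsname.\hspace{1ex}}
\renewcommand{\subsection}{\@startsection{subsection}{2}{\z@}{2ex}{0ex}{\normalfont\bfseries}}
\makeatother
\numberwithin{equation}{subsection}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem*{lem*}{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem*{dfn*}{Definition}
\newtheorem*{rem*}{Remark}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
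\newcommand{\sP}{\mathscr{P}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\BB}{\mathbf{B}}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Sm}{Sm}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\Spe}{\mathrm{Sp}}
\newcommand{\lr}[1]{\langle #1\rangle}

\begin{document}
\title{Nearby cycles over general bases for arithmetic $\mathscr{D}$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Abe's finiteness theorem for nearby cycles of arithmetic $\mathscr{D}$-modules from a henselian trait to bases of any dimension. After a modification of the base, nearby cycles are finite over those of the base itself and are compatible with base change. Over a valuation ring of any rank, we obtain an exact and self-dual functor on holonomic objects which satisfies the K\"unneth formula.
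\end{abstract}

\section*{Introduction}
Let $k$ be a perfect field of characteristic $p>0$. Starting from the unipotent nearby cycles of Abe and Caro \cite{AC2} and an idea of Beilinson \cite{Be}, Abe defined the nearby cycle functor for arithmetic $\mathscr{D}$-modules over a strict henselian trait. He proved that it preserves holonomicity \cite[Theorem 2.2]{Ab}. The purpose of this paper is to remove the assumption that the base is a trait.

For \'etale sheaves, two theorems do this. By Orgogozo \cite{O}, nearby cycles over a general base become constructible and compatible with base change after a modification of the base; see \cite{Sab} for the complex case. Over a valuation ring no modification is needed, and the usual properties of nearby cycles hold \cite{LZ,HS}. We prove $p$-adic analogues of both theorems. As far as we know, neither was available.

Let us see why the base has to be modified. If $X$ is the blow-up of the origin in $S=\bA^2$, the nearby cycles of the constant object along a line through the origin sit at a point which moves with the line. There is a second reason, proper to the $p$-adic theory. Over a trait, an $F$-isocrystal is trivialized by a finite covering and a logarithm. One cannot expect this at the origin of $\bA^2$ for an isocrystal with large monodromy pulled back by $t_2/t_1$. So there is something to prove even when $X=S$.

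We work with \emph{germs} $\xi=(A,\Lambda)$ over $S$. Here $A$ is a normal local domain with algebraically closed fraction field, and $\Lambda$ is the group of functions whose logarithms we adjoin. Abe's construction gives an ind-object $\Psi_\xi(\sF)$ on the closed fiber $X_s$. It is a module over the algebra $\BB_\xi$ of nearby cycles of the base. Let $X\to S$ be a morphism of varieties with $S$ integral, and let $\sF\in D(X)$. We prove the following.
\begin{itemize}
\item After a proper birational modification of $S$, every germ $\xi$ over $S$ satisfies
\[
\Psi_\xi(\sF)\cong\sP\otimes\BB_\xi\qquad\text{for some }\sP\in D(X_s),
\]
and the same $\sP$ serves for all extensions of $\xi$ (Theorem \ref{main}). Germs need not dominate $S$, so all base changes are covered.
\item After an alteration of $S$, the objects $\sP$ are the fibers of finitely many canonical holonomic complexes. These live over the normal bundles of the strata of a normal crossing divisor, and they commute with base change (Theorem \ref{spec}).
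\item If $A$ is a valuation ring of any rank and $\Lambda$ is a section of its value group, then $\BB_\xi$ is trivial. The functor $\Psi_\xi$ preserves holonomicity, is exact, and commutes with duality, external products and extension of the valuation ring (Theorem \ref{val}). This contains Abe's theorem.
\end{itemize}
We do not construct a $p$-adic vanishing topos; the normal bundles take its place. Nor do we claim that $\BB_\xi$ itself is finite for a general germ.

The functors are defined in \S\ref{s1}. Unipotent nearby cycles in several variables have been studied for $\ell$-adic sheaves in \cite{AR,Sal}. In \S\ref{s2} we prove a logarithmic K\"unneth formula for a class of objects called semistable. Using the theorems of Kedlaya and de Jong, we then show that every object becomes semistable after an alteration. The use of towers of nodal curves follows Orgogozo (see also \cite{I}), and the computation at a node is a form of Deligne's global-to-local argument \cite{D}. The finiteness theorems are deduced in \S\ref{s3}. In \S\ref{s4} we show that vanishing cycles along curves detect local acyclicity.

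\section{Nearby cycle functor}\label{s1}

\subsection{}\label{conv}
We fix $(k,R,K)$ as in \cite[1.1]{Ab}. A \emph{variety} is a separated scheme of finite type over $k$, and schemes are varieties unless otherwise stated. We write $D(X)$ for the triangulated category of holonomic complexes of \cite{A}, and $K$ for its unit object. Coefficients in an algebraic extension $L$ of $K$ could be allowed. Indeed, an object over $L$ is a direct factor of the scalar extension of an object over $K$, so Theorem \ref{ssred} holds over $L$, and the other proofs are unchanged.

We use the six functor formalism of \cite[\S\S1.1, 2.3]{A} freely. This includes smooth and proper base change, invariance under universal homeomorphisms, and the K\"unneth formula for push-forwards on products over $k$. Pull-backs are often omitted from the notation, and a morphism and its base changes are denoted by the same letter.

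The holonomic t-structure has heart $\Hol(X)$, whose objects have finite length, and cohomology functors $\sH^q$. The constructible t-structure has heart $\Con(X)$. For the latter, pull-backs are exact, $\Con(X)$ is noetherian, and restriction to closed points is conservative \cite[\S1.3]{A}. By a \emph{point} of $X$ we mean a morphism $x\colon\Spec k'\to X$ with $k'/k$ finite. The \emph{stalk} $\sF_x$ is the graded vector space $H^*(x^*\sF)$. For smooth $X$, we denote by $\Sm(X)\subset\Con(X)$ the rigid tensor category of overconvergent isocrystals whose constituents admit Frobenius structures.

Let $h\colon Y\to X$ be a dominant generically finite morphism of integral varieties. Over a dense open subscheme of $X$, it is composed of a universal homeomorphism and a finite \'etale morphism. There, every object $\sF$ is a direct factor of $h_*h^*\sF$. We refer to this as \emph{transfer}.

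\subsection{}\label{ind}
Functors and stalks extend termwise to $\Ind D(X)$. All our ind-objects are given by systems which are uniformly bounded below. Such an object is \emph{representable} if it lies in $D(X)$.

\begin{lem*}
\begin{enumerate}
\item For either t-structure, a morphism of ind-objects is an isomorphism if it is so on cohomology objects. An ind-object is representable if its cohomology objects are representable and almost all zero.
\item A morphism of ind-objects is an isomorphism if it is so on all stalks.
\end{enumerate}
\end{lem*}
\begin{proof}
If $u$ is an isomorphism on cohomology, then $\mathrm{Hom}(\sG,u)$ is bijective for every $\sG\in D(X)$, by truncation and the five lemma. For representability, we use induction on the number of non-zero cohomology objects of $\sA$. If $\sH^n\sA$ is the last one, the connecting morphism $\sH^n\sA[-n-1]\to\tau_{<n}\sA$ lies in $D(X)$. Its cone maps to a sufficiently late term of $\sA$, and the resulting morphism to $\sA$ is an isomorphism on cohomology.

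Since $\Con(X)$ is noetherian, an object of $\Ind\Con(X)$ is the union of its constructible subobjects. It therefore vanishes if its stalks do. Applying this to kernels and cokernels, we get (ii).
\end{proof}

\subsection{}\label{log}
Let $M$ be a finitely generated abelian group without $p$-torsion. On $\Spec k[M]$, consider the module $\mathcal{O}\otimes_K\mathrm{Sym}(M\otimes K)$. We write $\log m$ for $m\otimes1$ and put $\nabla(\log m)=dm/m$. This module is a union of overconvergent isocrystals, each an iterated extension of $K$. Given a homomorphism $M\to\mathcal{O}(U)^\times$, we denote its pull-back to $U$ by $\sL_M$. It is a commutative algebra, functorial in $M$, and it does not change when $M$ is replaced by a subgroup of finite index. We have $\sL_{M\oplus M'}=\sL_M\otimes\sL_{M'}$.

For units $u=(u_1,\dots,u_r)$, we write $\sL_u$ for $\sL_{\bZ^r}$. If $r=1$, this is $\varinjlim_n\mathcal{L}og^n_u$ in the notation of \cite{Ab}, and the derivation $N=d/d\log u$ gives an exact sequence
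\begin{equation}\label{kos}
0\to K\to\sL_u\xrightarrow{N}\sL_u\to0.
\end{equation}

\begin{lem*}
Let $\theta$ be a morphism of cohomological functors from $D(U)$ to graded vector spaces. Then $\theta(\sG)$ is bijective if and only if $\theta(\sG\otimes\sL_M)$ is.
\end{lem*}
\begin{proof}
``Only if'' holds because $\sL_M$ is a limit of iterated extensions of $K$. ``If'' follows from \eqref{kos} and the five lemma, by induction on the rank of $M$.
\end{proof}

\subsection{}\label{frame}
A \emph{frame} on $S$ is a smooth morphism $t=(t_1,\dots,t_r)\colon S\to\bA^r$, where $r\geq0$. We then put
\[
j\colon U=\{t_1\cdots t_r\neq0\}\hookrightarrow S,\qquad i\colon Z=t^{-1}(0)\hookrightarrow S.
\]
For $f\colon X\to S$ and $\sF\in D(X_U)$, we define the ind-objects
\[
J_t(\sF):=j_*(\sF\otimes\sL_t),\qquad \Psi_t(\sF):=i^*J_t(\sF).
\]
The first is a module over the algebra $\sR_t:=j_*\sL_t$ on $S$. We call $\sE\in\Sm(U)$ \emph{log-extendable} if it extends to a locally free convergent log-isocrystal $E$ on $(S,S\setminus U)$ with nilpotent residues. We need two results of Abe and Caro.

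\medskip\noindent
(A) \emph{Let $r=1$ and $\sF\in\Hol(X_U)$. Then $\sH^{-1}\Psi_t(\sF)$ is representable, and the morphism $\sH^0i^*j_*\sF\to\sH^0\Psi_t(\sF)$ is zero.}

\smallskip\noindent
These are the representability of $\Psi^{\mathrm{un}}(\sF)$ and the surjectivity of $\Xi(\sF)\to j_*\sF$; see \cite[Lemma 2.4]{AC2} and \cite[1.6]{Ab}.

\medskip\noindent
(B) \emph{Let $\sE$ be log-extendable. Put $S_1=\{t_1=0\}$ and $U_1=S_1\cap\{t_2\cdots t_r\ne0\}$. Then $(j_*\sE)|_{S_1}$ is the push-forward of its restriction to $U_1$. The constructible cohomology of this restriction consists, functorially, of the kernel and the cokernel of the residue on $E|_{S_1}$, in degrees $0$ and $1$.}

\smallskip\noindent
This is dual to the computation in \cite[\S3.4]{AC}, which is recalled in step 1 of the proof of \cite[Lemma 2.4]{AC2}.

\medskip
Apply (B) to $\sE\otimes\sL_t$, and let $N_1$ be the residue of $E$ along $S_1$. The operator $N_1+d/d\ell$ on $E|_{S_1}[\ell]$ is surjective, with kernel $\exp(-\ell N_1)E|_{S_1}$. Hence $\Psi_{t_1}(\sE)$, taken over $U_1$, is log-extendable of the same rank as $\sE$, and
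\begin{equation}\label{iter}
\Psi_t(\sE)\xrightarrow{\sim}\Psi_{t_2,\dots,t_r}\Psi_{t_1}(\sE).
\end{equation}
In particular, $\sR_t|_Z=K$.

\subsection{}\label{one}
Put $\omega:=f^!K$, and let $\bD:=\mathcal{H}om(-,\omega)$ be the dual relative to the base. Over a smooth base, it is a shift of the usual dual. The exchange morphism gives a trace
\[
\mathrm{tr}\colon\Psi_t(\omega)\cong i^*f^!\sR_t\to f^!i^*\sR_t=\omega .
\]
When $\Psi_t(\sF)$ is representable, the product and the trace induce $\delta_t\colon\Psi_t(\bD\sF)\to\bD\Psi_t(\sF)$.

\begin{lem*}
Let $r=1$. Then $\Psi_t$ takes values in $D(X_Z)$, the functor $\Psi_t[-1]$ is exact for the holonomic t-structures, and $\delta_t$ is an isomorphism.
\end{lem*}
\begin{proof}
We may assume $\sF$ holonomic. Then $\Psi:=\Psi_t(\sF)$ lies in degrees $-1$ and $0$, and \eqref{kos} gives an exact sequence
\[
0\to\sH^{-1}i^*j_*\sF\to\sH^{-1}\Psi\xrightarrow{N}\sH^{-1}\Psi\xrightarrow{\partial}\sH^0i^*j_*\sF\to\sH^0\Psi\xrightarrow{N}\sH^0\Psi .
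\]
By (A), $\partial$ is surjective and the locally nilpotent operator $N$ is injective on $\sH^0\Psi$. Thus $\sH^0\Psi=0$, and the first two claims follow.

The composite $\sR_t\xrightarrow{\partial}j_*K[1]\to i_*i^!K[2]$ is an isomorphism on $Z$. By naturality of the exchange morphism, $\mathrm{tr}$ is therefore identified with
\[
\Psi_t(\omega)\xrightarrow{\partial}i^*j_*\omega[1]\to i^!\omega[2].
\]
So $\mathrm{tr}\circ N=0$. View $\delta_t$, after a shift, as a morphism in $\Hol(X_Z)$. Since $N$ is a derivation, $\Ker\delta_t$ is stable under $N$.

The pairing $i^*j_*\bD\sF\otimes i^*j_*\sF\to i^!\omega[1]$ is perfect, because $i^*j_*\sF\cong i^!j_!\sF[1]$. Through this pairing, the restriction of $\delta_t$ to $\Ker N$ is, up to sign, the dual of the surjection $\partial$. It is thus injective. As $N$ is nilpotent, $\delta_t$ is injective. Exchanging $\sF$ and $\bD\sF$, we see that its source and target have the same length.
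\end{proof}

\subsection{}\label{germ}
If a scheme is a limit of varieties with affine transition morphisms, we define its category $D$ as the $2$-colimit under pull-backs.

A \emph{germ} is a pair $\xi=(A,\Lambda)$. Here $A\supset k$ is a normal local domain whose fraction field $F$ is algebraically closed, and $\Lambda\subset F^\times$ is a subgroup with $\Lambda\cdot A^\times=F^\times$. One may take $\Lambda=F^\times$. One may also take a complement of $A^\times$, which exists because $A^\times$ is divisible. We write $\eta$ and $s$ for the generic and closed points of $\Spec A$. An \emph{extension} of $\xi$ is a germ $\xi'=(A',\Lambda')$ with an injective local $k$-homomorphism $A\to A'$ sending $\Lambda$ into $\Lambda'$.

Let $X$ be separated and finitely presented over $A$, and let $\sF\in D(X_\eta)$. Consider the filtered set of triples $(A_0,a,M)$, where $A_0\subset A$ is a finitely generated $k$-algebra, $0\ne a\in A_0$, and $M\subset\Lambda\cap A_0[1/a]^\times$ is a finitely generated subgroup. For large triples, $X$ descends to $X_0$ over $A_0$, and $\sF$ descends to an object $\sF_0$ on $j\colon X_0[1/a]\hookrightarrow X_0$. Using the base change morphisms, we put
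\[
\Psi_\xi(\sF):=\varinjlim\, j_*(\sF_0\otimes\sL_M)|_{X_s}\in\Ind D(X_s).
\]
For $X=\Spec A$ and $\sF=K$ we get an algebra $\BB_\xi$, over which every $\Psi_\xi(\sF)$ is a module. An extension $\xi'$ gives a morphism $\Psi_\xi(\sF)|_{X_{s'}}\to\Psi_{\xi'}(\sF)$.

\begin{dfn*}
A \emph{basis} of $\Psi_\xi(\sF)$ is a morphism $\sP\to\Psi_\xi(\sF)$, with $\sP\in D(X_s)$, such that
\[
\sP|_{X_{s'}}\otimes\BB_{\xi'}\to\Psi_{\xi'}(\sF)
\]
is an isomorphism for every extension $\xi'$ of $\xi$, including $\xi$ itself.
\end{dfn*}

\begin{rem*}
Let $A$ be the absolute integral closure of a strict henselian trait as in \cite{Ab}, and let $\Lambda$ be generated by compatible roots of a uniformizer $h$. Then $\Psi_\xi[-1]$ is the limit of the functors $\Psi^{\mathrm{un}}_h$ over the finite extensions of the trait. This is Abe's functor, computed with the parameter $h$.

The choice of $\Lambda$ matters when the residue field is transcendental over $k$. On $\Gm\times\bA^1$ with coordinates $(u,t)$, the object $\Psi_t(\mathcal{L}og^2_t)$ is constant by (B), whereas $\Psi_{ut}(\mathcal{L}og^2_t)$ is the non-split extension $\mathcal{L}og^2_u$. So the independence of the parameter stated in \cite[1.7]{Ab} does not hold in this case, and we do not use it.
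\end{rem*}

\section{Semistable objects}\label{s2}

\subsection{}\label{unip}
A \emph{pair} $(Y,W)$ is a variety $Y$ with a smooth open subscheme $j\colon W\hookrightarrow Y$. A morphism of pairs $(Y',W')\to(Y,W)$ is required to send $W'$ into $W$. For a point $y$ of $Y$ and an ind-object $\sE$ of $\Sm(W)$, let $H(\sE)$ be the degree $0$ part of $(j_*\sE)_y$. We have products $H(\sE)\otimes H(\sE')\to H(\sE\otimes\sE')$.

\begin{dfn*}
An object $\sE\in\Sm(W)$ is \emph{unipotent at $y$} if, after shrinking $Y$ around $y$, there are $M\to\mathcal{O}(W)^\times$ and finitely many $e_a\in H(\sE\otimes\sL_M)$ and $e_a^\vee\in H(\sE^\vee\otimes\sL_M)$ such that
\[
\textstyle\sum_a e_ae_a^\vee\in H(\sE\otimes\sE^\vee\otimes\sL_M)
\]
is the image of $1$ under the coevaluation. It is \emph{unipotent on $Y$} if it is unipotent at every point.
\end{dfn*}

This property is clearly stable under pull-back by morphisms of pairs. Such an object need not be an iterated extension of $K$ near $y$, but the next lemma lets us treat it as one.

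\begin{lem*}
Let $\sE$ be unipotent at $y$, and shrink $Y$ as in the definition. Let $\theta\colon G_1\to G_2$ be a morphism of cohomological functors from $D(W)$ to graded vector spaces. Assume that the $G_n$ carry natural, associative and unital products
\[
H(\sE')\otimes G_n(\sG)\to G_n(\sE'\otimes\sG)\qquad(\sE'\in\Sm(W))
\]
compatible with $\theta$. If $\theta(K)$ is bijective, so is $\theta(\sE)$.
\end{lem*}
\begin{proof}
Multiplication by the $e_a^\vee$, followed by evaluation, maps $G_n(\sE\otimes\sL_M)$ to $\bigoplus_aG_n(\sL_M)$. Multiplication by the $e_a$ maps it back. The composite is the identity, by the relation between evaluation and coevaluation. So $\theta(\sE\otimes\sL_M)$ is a retract of $\bigoplus_a\theta(\sL_M)$. Now apply Lemma \ref{log} twice.
\end{proof}

\begin{prop}\label{logunip}
Let $t$ be a frame on $S$. A log-extendable object $\sE\in\Sm(U)$ is unipotent on $S$.
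\end{prop}
\begin{proof}
Localizing and discarding the invertible $t_i$, we need only consider points of $Z$. It suffices to show that the product
\[
\Psi_t(\sE)\otimes\Psi_t(\sE')\to\Psi_t(\sE\otimes\sE')
\]
is an isomorphism for log-extendable $\sE$ and $\sE'$, and then to take $\sE'=\sE^\vee$. Since \eqref{iter} respects products, we may assume $r=1$. By Lemma \ref{one}, the source is in perfect duality with $\Psi_t(\sE^\vee)\otimes\Psi_t(\sE'^\vee)$. This pairing factors through the product, which is therefore injective. Both sides are smooth of the same rank, so it is an isomorphism.
\end{proof}

\subsection{}\label{tower}
A \emph{nodal tower} over a pair $(S,U)$ is a sequence
\[
(Y,W)=(Y_d,W_d)\to\dots\to(Y_0,W_0)=(S,U)
\]
of the following kind. Each $Y_n\to Y_{n-1}$ is a proper semistable curve, smooth over $W_{n-1}$. The open $W_n$ is the preimage of $W_{n-1}$ minus finitely many disjoint sections of $Y_n\to Y_{n-1}$, which lie in the smooth locus.

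\begin{dfn*}
Let $X$ be proper over $S$. An object of $D(X_U)$ is \emph{semistable over $(S,U)$} if, over each connected component of $S$, it lies in the thick subcategory generated by the objects $(h|_W)_*\sE$. Here $(Y,W)$ is a nodal tower, $h\colon Y\to X$ is an $S$-morphism, and $\sE\in\Sm(W)$ is unipotent on $Y$. For general $X$, an object is semistable if it is the restriction of a semistable object on a compactification of $X$ over $S$.
\end{dfn*}

\subsection{}\label{node}
A \emph{test} over $S$ consists of an $S$-variety $T$, an open immersion $v\colon T^\circ\hookrightarrow T$ and an object $\sG\in D(T^\circ)$. Given a test and an ind-object $\sA$ on an $S$-variety $X$, we put
\[
\lr{\sA}:=v_*(\sA\boxtimes_S\sG)\in\Ind D(X\times_ST).
\]
This operation commutes with smooth pull-back and proper push-forward in $X$, and with external products over $k$. For the trivial test $(S,S,K)$, it is the identity.

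Let $(Y,W)\to(Y',W')$ be a step of a nodal tower, and let $y$ be a point over $y'$. \'Etale locally on the source and the target, we are in one of three cases. In each of them we define $\sM$ on $W$ and $\sM'$ on $W'$, with an obvious morphism $\sM'\to\sM$.
\begin{itemize}
\item[(a)] $Y=\bA^1\times Y'$ and $W=\bA^1\times W'$. Put $\sM=K$ and $\sM'=K$.
\item[(b)] $Y=\bA^1_z\times Y'$, $W=\Gm\times W'$ and $y=(0,y')$. Put $\sM=\sL_z$ and $\sM'=K$.
\item[(c)] $Y=\{zz'=m\}\subset\bA^2\times Y'$, where $m\in\mathcal{O}(Y')$ is invertible on $W'$. The open $W$ is the preimage of $W'$, and $y=(0,0,y')$. Put $\sM=\sL_{z,z'}$ and $\sM'=\sL_m$.
\end{itemize}

\begin{lem*}
Let $\sN$ be an ind-object on $W'$. Put $\sA'=j_*(\sN\otimes\sM')$ on $Y'$ and $\sA=j_*(\sN\otimes\sM)$ on $Y$. For every test and every point $(y,b)$ of $Y\times_ST$, the pull-back map $\lr{\sA'}_{(y',b)}\to\lr{\sA}_{(y,b)}$ is bijective.
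\end{lem*}
\begin{proof}
Cases (a) and (b) follow from the K\"unneth formula and $(j_*\sL_z)_0=K$.

In case (c), let $\overline Y\subset\bA^1\times\bP^1\times Y'$ be defined by $zz'_1=mz'_0$, where $z'=z'_1/z'_0$. Let $\overline\sA$ be the push-forward of $\sN\otimes\sM$ to $\overline Y$. The projection $\pi\colon\overline Y\to\bA^1_z\times Y'$ is proper and maps $W$ isomorphically onto $\Gm\times W'$. As $\sM=\sL_z\otimes\sM'$, we have $\pi_*\lr{\overline\sA}\cong j_*\sL_z\boxtimes\lr{\sA'}$. The fiber of $\pi$ over $(0,y',b)$ is $\bP^1$, so proper base change gives
\[
\lr{\sA'}_{(y',b)}\xrightarrow{\sim}H^*(\bP^1,\lr{\overline\sA}).
\]
The open subscheme $\{z'_1\ne0\}$ of $\overline Y$ is $\bA^1_w\times Y'$, with $w=1/z'$. There $W=\Gm\times W'$ and $\sM=\sL_w\otimes\sM'$, so that $\lr{\overline\sA}\cong j_*\sL_w\boxtimes\lr{\sA'}$. Now $H_c^*(\bA^1,j_*K)$ is dual to $H^*(\bA^1,j_!K)=0$, and hence $H^*_c(\bA^1,j_*\sL_w)=0$. Thus the restriction from $H^*(\bP^1,\lr{\overline\sA})$ to the stalk at $z'=0$ is bijective.
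\end{proof}

\begin{prop}\label{key}
Let $\sF\in D(X_U)$ be semistable over $(S,U)$.
\begin{enumerate}
\item For any morphism of pairs $g\colon(S',U')\to(S,U)$, the object $g^*\sF$ is semistable over $(S',U')$.
\item Assume that $U$ is defined by a frame $t$. For every test, the morphism
\[
\mu\colon J_t(\sF)\boxtimes_S\lr{\sR_t}\to\lr{J_t(\sF)}
\]
given by the $\sR_t$-module structure is an isomorphism over $Z$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $(Y,W)$ be a nodal tower. For $\sE\in D(W)$, consider the morphisms
\[
g^*j_*\sE\to j_*g^*\sE,\qquad j_*(\sE\otimes\sL_t)\boxtimes_S\lr{\sR_t}\to\lr{j_*(\sE\otimes\sL_t)}.
\]
Let $\theta(\sE)$ be the stalk of the first at a point over $U'$, or the stalk of the second at a point over $Z$. Nodal towers and unipotence are stable under base change. So, by proper base change and Lemma \ref{ind}, both claims follow if $\theta(\sE)$ is bijective for $\sE$ unipotent on $Y$. The stalks of $j_*\sE'$ act on both sides of $\theta$ by cup product. By Lemma \ref{unip}, we may therefore assume $\sE=K$.

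We use induction on the length $d$ of the tower. For $d=0$, the first case is trivial, and the second holds since $\sR_t|_Z=K$. For $d>0$, the question is \'etale local, so we may place ourselves in one of the cases of \ref{node}. That lemma identifies $\theta(\sM)$ with the map $\theta(\sM')$ for $Y_{d-1}$. To see this in the first case, take $\sN=K$ and the trivial test, before and after base change. In the second case, take $\sN=\sL_t$ and use both the trivial test and the given one. Now $\theta(\sM')$ is bijective by induction and Lemma \ref{log}. By Lemma \ref{log} again, so is $\theta(K)$.
\end{proof}

\begin{cor}\label{conseq}
Let $t$ be a frame on $S$, and let $\sF$ be semistable over $(S,U)$.
\begin{enumerate}
\item Take a test with $T^\circ$ lying over $U$, and a factorization $\bZ^r\to M\to\mathcal{O}(T^\circ)^\times$ of $t$. Then the product
\[
J_t(\sF)\boxtimes_Sv_*(\sG\otimes\sL_M)\to v_*\bigl(\sF\boxtimes_S(\sG\otimes\sL_M)\bigr)
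\]
is an isomorphism over $Z$.
\item Let $t'$ be a frame on $S'$, and let $g\colon S'\to S$ be such that each $g^*t_i$ is a non-constant monomial in $t'$. Then $g^*\Psi_t(\sF)\xrightarrow{\sim}\Psi_{t'}(g^*\sF)$.
\item $\Psi_t(\sF)$ is representable. If $\sF$ is holonomic, so is $\Psi_t(\sF)[-r]$. If $\bD\sF$ is also semistable, then $\delta_t$ is an isomorphism.
\item Let $\xi$ be a germ over $S$ with $\eta$ over $U$, $s$ over $Z$ and all $t_i\in\Lambda$. Then $\Psi_t(\sF)|_{X_s}\to\Psi_\xi(\sF)$ is a basis.
\end{enumerate}
\end{cor}
\begin{proof}
Apply Proposition \ref{key} to $\sG\otimes\sL_M$. This gives (i) with $\sL_M$ replaced by $\sL_t\otimes\sL_M$, on which $\sL_t$ acts through the first factor. The elements $x_i=\log t_i\otimes1-1\otimes\log t_i$ are horizontal, and $\sL_t\otimes\sL_M=\sL_M[x_1,\dots,x_r]$. So on stalks we have a $K[x]$-linear bijection, whose reduction modulo $(x)$ is the map in (i). This proves (i). Claim (ii) is the case of the test $(S',U',K)$, with $M=\bZ^{r'}$.

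For (iii), we may assume $r>0$. Take the test $T=\{t_1=\dots=t_{r-1}=0\}$, $T^\circ=T\setminus Z$, $\sG=K$. Then $\lr{\sR_t}|_Z=K$, and $\mu$ becomes
\[
\Psi_t(\sF)\xrightarrow{\sim}\Psi_{t_r}\Psi_{t_1,\dots,t_{r-1}}(\sF),
\]
where the inner functor is taken over $\{t_r\neq0\}$. This morphism is given by adjunction, so it respects products and traces. We conclude by Lemma \ref{one} and induction on $r$.

For (iv), let $\xi'$ be an extension of $\xi$, and let $(A_0,a,M)$ be a large triple for $\xi'$. Apply (i) to the test $(\Spec A_0,\Spec A_0[1/a],K)$, restrict to $s'$, and pass to the limit.
\end{proof}

\subsection{}\label{ssred}
Let $S$ be smooth, with a strict normal crossing divisor $\Delta$. Its \emph{strata} are the connected components of the loci of points lying on exactly a given set of components of $\Delta$. The open strata are included. We say that $\sF\in D(X)$ is \emph{semistable along $\Delta$} if $\sF|_{X_Z}$ is semistable over $(\overline Z,Z)$ for every stratum $Z$.

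\begin{thm*}
Let $X\to S$ be a morphism with $S$ integral, and let $\sF\in D(X)$. There is an alteration $S'\to S$, with $S'$ smooth, such that $\sF_{S'}$ is semistable along a strict normal crossing divisor of $S'$.
\end{thm*}

We use the following three theorems.
\begin{itemize}
\item An integral variety with a proper closed subset has a smooth alteration on which the preimage of the subset is a strict normal crossing divisor \cite[Theorem 4.1]{dJ1}.
\item An overconvergent $F$-isocrystal on a smooth dense open subscheme of a variety becomes log-extendable on such an alteration \cite[Theorem 2.4.4]{K}.
\item Let $Y_1\to S$ be a projective dominant morphism of integral varieties with geometrically irreducible generic fiber, and let $W_1\subset Y_1$ be a dense open subscheme. There are an alteration $S'\to S$, a nodal tower $(Y,W)$ over a pair $(S',U')$ with $U'\neq\emptyset$, and an alteration $Y\to Y_1$ over $S$ sending $W$ into $W_1$ \cite[Theorem 5.9]{dJ2}.
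\end{itemize}

\begin{proof}
Extending $\sF$ by zero, we may assume $X$ proper over $S$.

\emph{Step 1.} Call $\sF$ \emph{good} if it becomes semistable over a pair $(S',U')$, where $S'\to S$ is an alteration and $U'\ne\emptyset$. By Proposition \ref{key}(i), good objects form a thick subcategory, and goodness may be checked after an alteration. We show that every object is good. The proof is by induction on the dimension $d$ of the support in the generic fiber, for all $S$ at once. If this support is empty, there is nothing to prove.

After an alteration of $S$, the components of this support are geometrically irreducible. By induction and d\'evissage, we may then assume two things. First, $\sF$ is supported on an integral closed subscheme $X_1$ with geometrically irreducible generic fiber. Second, it restricts to an overconvergent $F$-isocrystal $\sE$ on a smooth dense open subscheme of $X_1$.

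By Kedlaya's theorem and Proposition \ref{logunip}, $\sE$ becomes unipotent on an alteration $Y_1$ of $X_1$. We may take $Y_1$ normal and projective over $S$. Apply the third theorem above to $Y_1$ over the Stein factorization of $Y_1\to S$. We get a nodal tower $(Y,W)$ over some $(S',U')$ on which $\sE$ is unipotent, and a morphism $h\colon Y\to X_{S'}$. The generic fiber of $Y\to S'$ is generically finite and dominant over that of $X_1\times_SS'$, which is irreducible. By transfer, $\sF$ is a direct factor of the semistable object $(h|_W)_*\sE$ on a dense open subscheme of $h(Y)$. Objects supported on the rest of $X_1\times_SS'$ are good by induction. Hence $\sF$ is good.

\emph{Step 2.} By Step 1, Chow's lemma and noetherian induction, there are finitely many pairs $(T_a,U_a)$ over which $\sF$ is semistable, such that $T_a$ is closed in some $\bP^n_S$ and the images of the $U_a$ cover $S$.

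Let $S^+$ be the normalization of $S$ in an algebraic closure of $k(S)$. The residue field of any scheme-theoretic point $z\in S^+$ is algebraically closed, so $z\to S$ lifts to some $U_a$. Lifting the coordinates, we obtain an $S$-morphism $\phi$ from an affine neighborhood of $z$ to $\bP^n_S$, with $z\in\phi^{-1}(U_a)$. The sets $\phi^{-1}(U_a)$ are constructible, so finitely many of them cover $S^+$. The corresponding maps $\phi$ are defined on open subschemes of an integral finite covering of $S$. Taking the closure of their joint graph, we get an alteration $S_1\to S$ and finitely many morphisms $\phi\colon S_1\to\bP^n_S$ such that the sets $\phi^{-1}(U_a)$ cover $S_1$.

Blow up those closed subsets $\phi^{-1}(T_a)$ and $\phi^{-1}(T_a\setminus U_a)$ which differ from $S_1$, and apply the first theorem above to the union of their preimages. We obtain $(S',\Delta)$ on which the preimage of every $\phi^{-1}(U_a)$ is a union of strata. For each stratum $Z$, some $\phi$ thus induces a morphism of pairs $(\overline Z,Z)\to(T_a,U_a)$ over $S$. We conclude by Proposition \ref{key}(i).
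\end{proof}

\section{Finiteness of nearby cycles}\label{s3}

\subsection{}
Let $S$ be smooth with a strict normal crossing divisor $\Delta$, and let $Z$ be a stratum. Locally along $Z$, the divisor is defined by a frame $t$ with $Z=t^{-1}(0)$. Put
\[
\widetilde S:=\{t_i=a_i\tau_i\text{ for all }i\}\subset S\times\bA^r_a\times\bA^r_\tau .
\]
Both $(a,\tau)$ and $\tau$ are frames on $\widetilde S$. Multiplying $t_i$ by a unit only rescales $a_i$. So the pairs $(\widetilde S,\tau)$ glue, and $\tau^{-1}(0)$ is the normal bundle $N_Z$. For $X\to S$ and $\sF\in D(X)$, we define a version in several variables of Verdier's specialization \cite{V}:
\[
\Spe_Z(\sF):=\Psi_\tau(\sF_{\widetilde S})\in\Ind D(X\times_SN_Z).
\]

There are two kinds of morphisms to $N_Z$. First, let $(S',\Delta',Z')$ be another such triple, and let $g\colon S'\to S$ send strata into strata and $Z'$ into $Z$. Locally $g^*t_i=u_it'^{n_i}$, where $n_i$ is a multi-index and $u_i$ is a unit or zero. The leading terms $a_i=u_ia'^{n_i}$ define $N(g)\colon N_{Z'}\to N_Z$.

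Second, let $\xi$ be a germ over $S$ with $s$ over $Z$. Choose factorizations $t_i=a_i\tau_i$ with $a_i\in A^\times\cup\{0\}$ and $\tau_i\in\Lambda$. The residues of the $a_i$ define $\nu\colon s\to N_Z$.

\begin{thm}\label{spec}
Assume that $\sF$ is semistable along $\Delta$, as we can arrange by an alteration.
\begin{enumerate}
\item $\Spe_Z(\sF)$ lies in $D(X\times_SN_Z)$, and its restriction to the zero section is $\sF|_{X_Z}$.
\item For $g$ as above, $N(g)^*\Spe_Z(\sF)\cong\Spe_{Z'}(g^*\sF)$.
\item For $\xi$ as above, $\Psi_\xi(\sF)$ has a basis $\nu^*\Spe_Z(\sF)\to\Psi_\xi(\sF)$.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition \ref{key}(i), $\sF_{\widetilde S}$ is semistable along the divisor defined by $(a,\tau)$. Partition $\widetilde S$ into pieces $Q$ according to which of the $a_i$ vanish. Then $\tau$ is a frame on each $Q$, and $\sF_Q$ is semistable for this frame. We claim that
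\begin{equation}\label{piece}
\Spe_Z(\sF)|_{Q\cap N_Z}\xrightarrow{\sim}\Psi_\tau(\sF_Q).
\end{equation}
Let $e\colon Q\hookrightarrow\overline Q$ be the inclusion. The object $\sF_{\widetilde S}$ is an iterated extension of the objects $e_!\sF_Q$. So it suffices to show that $\Psi_\tau(e_!\sF_Q)$ vanishes over every point $b$ of $(\overline Q\setminus Q)\cap N_Z$.

Let $a_I$ be the non-empty family of those $a_i$ which vanish at $b$ but not on $Q$. Near $b$, the family $(a_I,\tau)$ is a frame on $\overline Q$. Apply Proposition \ref{key}(ii) to this frame and to the test $T=\overline Q$, $T^\circ=\{\tau_1\cdots\tau_r\neq0\}$, $\sG=e_!K$. The object $\lr{\sR_{a_I,\tau}}$ is the pull-back of $j_!\sL_{a_I}\boxtimes j_*\sL_\tau$, so it vanishes at $b$. Hence the target of $\mu$, which is $J_\tau(e_!(\sF_Q\otimes\sL_{a_I}))$, vanishes over $b$. Lemma \ref{log} removes the factor $\sL_{a_I}$, and \eqref{piece} follows.

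By Corollary \ref{conseq}(iii), $\Spe_Z(\sF)$ is thus an iterated extension of representable objects. It is representable by Lemma \ref{ind}. On $Q=\{a=0\}=Z\times\bA^r$, the object $\sF_Q$ is pulled back from $X_Z$. This proves (i).

If $Z'$ is an open stratum, (ii) follows from (i). Otherwise we may take all $n_i\ne0$, since $n_i$ is arbitrary when $u_i=0$. The formulas $a_i=u_ia'^{n_i}$ and $\tau_i=\tau'^{n_i}$ define a morphism $\widetilde S'\to\widetilde S$ which sends pieces into pieces. It gives a base change morphism $N(g)^*\Spe_Z(\sF)\to\Spe_{Z'}(g^*\sF)$. Over each piece, this is an isomorphism by \eqref{piece}, applied to $\sF$ and to $g^*\sF$, and by Corollary \ref{conseq}(ii).

For (iii), assume first that $A$ is not a field. Then we may take all $\tau_i$ in the maximal ideal. So $(a,\tau)$ lifts $\xi$ to a germ over one piece $Q$, and we apply Corollary \ref{conseq}(iv) and \eqref{piece}. If $A$ is a field, then $\nu=0$, and we apply Corollary \ref{conseq}(iv) to $Z$ with the empty frame.
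\end{proof}

\begin{thm}\label{main}
Let $X\to S$ be a morphism of varieties with $S$ integral, and let $\sF\in D(X)$. There is a proper birational morphism $S'\to S$ such that $\Psi_\xi(\sF)$ has a basis for every germ $\xi$ over $S'$.
\end{thm}
\begin{proof}
Take an alteration $S_1\to S$ as in Theorem \ref{ssred}. By flattening \cite[5.2.2]{RG}, there is a blow-up $S'\to S$ over which the strict transform $S_1'$ of $S_1$ is flat, hence finite and surjective. Let $(A,\Lambda)$ be a germ over $S'$. A domain which is a finite extension of $A$ equals $A$. So $\Spec A\to S'$ lifts to $S_1'$, and thus to $S_1$. Now apply Theorem \ref{spec}(iii).
\end{proof}

\begin{rem*}
The modification cannot be omitted. Let $X$ be the blow-up of the origin in $S=\bA^2$. Let $A$ be a local ring of $S^+$ over the origin, and put $\xi=(A,F^\times)$. For a valuation ring $V\subset F$ dominating $A$, the closure of $X_\eta$ in $X_V$ is a section. So the support of $\Psi_{(V,F^\times)}(K)$ is one point of the closed fiber $\bP^1$. Both $0$ and $\infty$ occur as $V$ varies. Hence $\Psi_\xi(K)$ has no basis.
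\end{rem*}

\subsection{}\label{val}
Let $X_\eta$ be separated of finite type over the spectrum $\eta$ of a field containing $k$. An object of $D(X_\eta)$ is \emph{holonomic} if it comes from some $\sF_U\in D(X_U)$ with $\sF_U[\dim U]$ holonomic, where $U$ is an integral variety dominated by $\eta$. Dominant morphisms are generically smooth up to universal homeomorphisms. So these objects form the heart $\Hol(X_\eta)$ of a t-structure, and the relative duals define a functor $\bD$ on $D(X_\eta)$.

\begin{thm*}
Let $\xi=(V,\Lambda)$ be a germ such that $V$ is a valuation ring and $F^\times=\Lambda\times V^\times$. Let $X$ and $Y$ be separated and finitely presented over $V$.
\begin{enumerate}
\item We have $\BB_\xi=K$, and $\Psi_\xi$ sends $D(X_\eta)$ to $D(X_s)$.
\item $\Psi_\xi$ commutes with proper push-forward, with smooth pull-back, and with passage to any extension $\xi'$ of the same kind.
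\item $\Psi_\xi(\sF)\boxtimes_s\Psi_\xi(\sG)\xrightarrow{\sim}\Psi_\xi(\sF\boxtimes_\eta\sG)$ for $\sF\in D(X_\eta)$ and $\sG\in D(Y_\eta)$.
\item $\Psi_\xi$ induces an exact functor $\Hol(X_\eta)\to\Hol(X_s)$, and $\Psi_\xi\circ\bD\cong\bD\circ\Psi_\xi$.
\end{enumerate}
\end{thm*}
\begin{proof}
We use repeatedly that a dominant morphism from $\Spec V$ to an integral variety lifts to any alteration.

Put $\xi^+=(V,F^\times)$ and $\sC=\varinjlim\sL_{M_0}|_s$, where $M_0$ runs over the finitely generated subgroups of $V^\times$. The triples with $M=M_1\times M_0$, $M_1\subset\Lambda$ and $M_0\subset A_0^\times$ are cofinal for $\xi^+$. For these, tensoring with $\sL_{M_0}$ commutes with $j_*$. Hence
\begin{equation}\label{plus}
\Psi_{\xi^+}(\sF)\cong\Psi_\xi(\sF)\otimes\sC .
\end{equation}
The functor $-\otimes\sC$ is exact and faithful on ind-objects of either heart. So it is conservative by Lemma \ref{ind}(i), whose proof applies on $X_s$.

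By de Jong's theorem, there is a second cofinal family for $\xi^+$. In it, $\Spec A_0$ has a frame $t$ vanishing at $s$, we have $a=t_1\cdots t_r$, and $M=t^{\bZ^r}\times M_0$ with $M_0\subset A_0^\times$. For these triples $(j_*\sL_M)|_s=\sL_{M_0}|_s$, because $\sR_t|_Z=K$. Thus $\sC\xrightarrow{\sim}\BB_{\xi^+}$, and \eqref{plus} gives $\BB_\xi=K$.

Descend $X$ and $\sF$ to an integral variety dominated by $\Spec V$, extending $\sF$ by zero. Theorem \ref{main} gives a basis $\sP\xrightarrow{\sim}\Psi_\xi(\sF)$. This proves (i) and the last claim of (ii). The other claims of (ii) hold termwise in the limit defining $\Psi_\xi$.

By its construction, $\sP=\Psi_t(\sF)|_{X_s}$ for a frame as in Corollary \ref{conseq}(iv). For each large triple, apply Corollary \ref{conseq}(i) to the test $(Y_0,Y_0[1/a],\sG_0)$. In the limit we get (iii).

For (iv), we may assume $\sF$ holonomic. By Theorem \ref{ssred}, after shrinking the open part, there is a pair $(S,U)$ dominated by $\Spec V$ such that
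\[
(*)\qquad \sF_U\text{ and }\bD\sF_U\text{ are semistable, and }\sF_U[\dim U]\text{ is holonomic.}
\]
We check that $(*)$ is stable under morphisms of integral pairs. Factor $U'\to U$ into a closed immersion and a smooth morphism. By Proposition \ref{key}(i), it suffices to consider a closed immersion $\iota$ of smooth varieties, of codimension $c$ and with complement $v$. Proposition \ref{key}(ii) for the empty frame gives $\sF\otimes v_*K\cong v_*v^*\sF$, whence $\iota^!\sF\cong\iota^*\sF[-2c]$. The same holds for $\bD\sF$, so $\iota^*\bD\sF\cong\bD\iota^*\sF$. Moreover $\iota^*[-c]$ is left exact and $\iota^![c]$ is right exact, so holonomicity is preserved.

We may therefore assume that $S$ is smooth and that $U$ is defined by a frame $t$. Shrinking $S$ and $U$, we enlarge $t$ to a regular system of parameters at the center of $V$. Then $s$ lies over the generic point of $Z$. By Corollary \ref{conseq}(iii), $\Psi_t(\sF)|_{X_s}$ is holonomic. By Corollary \ref{conseq}(iv) for $\xi^+$ and \eqref{plus},
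\[
\Psi_t(\sF)|_{X_s}\otimes\sC\cong\Psi_{\xi^+}(\sF)\cong\Psi_\xi(\sF)\otimes\sC .
\]
Hence $\Psi_\xi(\sF)$ is holonomic. Exactness follows from the long exact sequence.

Finally, as in \ref{one}, the exchange morphisms give a $\sC$-bilinear pairing
\[
\Psi_{\xi^+}(\bD\sF)\otimes\Psi_{\xi^+}(\sF)\to\omega\otimes\sC ,
\]
and likewise a natural morphism $\delta_\xi\colon\Psi_\xi(\bD\sF)\to\bD\Psi_\xi(\sF)$. The pairing is the scalar extension both of the pairing for $\Psi_\xi$ and of the pairing for $\Psi_t$. So $\delta_\xi\otimes\sC$ is isomorphic to $\delta_t|_{X_s}\otimes\sC$, which is an isomorphism by Corollary \ref{conseq}(iii). Thus $\delta_\xi$ is an isomorphism.
\end{proof}

\section{Locally acyclic objects}\label{s4}

\subsection{}
Let $X\to S$ be a morphism of varieties. We say that $\sF\in D(X)$ is \emph{universally locally acyclic} if, for every test, the morphism
\[
\kappa(\sG)\colon\sF\boxtimes_Sv_*\sG\to v_*(\sF\boxtimes_S\sG)
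\]
is an isomorphism. A related notion over smooth bases appears in \cite{XZ}. The next theorem is a relative version of \cite[Corollary 3.9]{Ab}, which concerns $X=S$. For motives over a base of dimension one, compare \cite{P}.

\begin{thm*}
An object $\sF\in D(X)$ is universally locally acyclic if and only if its unipotent vanishing cycles along all curves are zero. The latter means that $\sF|_{X_c}\to\Psi_z(\sF_C)|_{X_c}$ is an isomorphism for every smooth curve $C\to S$, every closed point $c\in C$ and every local parameter $z$ at $c$.
\end{thm*}
\begin{proof}
For ``only if'', take $T=C$ and $\sG=\sL_z$.

For the converse, let $\pi\colon S'\to S$ be proper and surjective. By transfer and noetherian induction, the objects $\pi_*\sG'$ generate $D(T^\circ)$ as a thick subcategory. Moreover $\kappa(\pi_*\sG')=\pi_*\kappa(\sG')$. So we may replace $S$ by $S'$. By Theorem \ref{ssred}, we may then assume that $S$ has a frame $t$ with $\sF_U$ semistable, and it suffices to check $\kappa$ over $Z$.

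We claim that $\sF\otimes\sR_t\to J_t(\sF_U)$ is an isomorphism. At a closed point $c\in S$, the invertible $t_i$ contribute the same tensor factor to both sides. So we may assume that $c\in Z$ and $r>0$. Take a smooth curve $C$ through $c$ on which $t_1=\dots=t_r=z$ is a local parameter. By Corollary \ref{conseq}(ii), $\Psi_t(\sF_U)|_{X_c}\cong\Psi_z(\sF_C)|_{X_c}$. The claim now follows from the hypothesis.

Proposition \ref{key}(ii) therefore says that $\kappa(\sR_t\otimes\sG)$ is an isomorphism over $Z$. By d\'evissage, we may assume that $\sG$ is extended by zero from the preimage of one stratum of $S$. On this stratum $\sR_t=\sL_u$, where $u$ is the family of the non-vanishing $t_i$. We conclude by Lemma \ref{log}.
\end{proof}

\end{document}
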